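\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumb}{\sideset{}{^\flat}\sum}
\newcommand{\sumq}{\sideset{}{^\Psi}\sum_q}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\bs}{\mathbf s}
\newcommand{\cb}{\overline\chi}
\newcommand{\ex}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{The second moment of $L(\frac12,\chi)L(\frac12,f\otimes\chi)$ without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

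\begin{abstract}
Let $f$ be a holomorphic Hecke cusp form of level one. Assuming Selberg's eigenvalue conjecture, Chen and Lin evaluated the mean square of $L(\frac12,\chi)L(\frac12,f\otimes\chi)$, with a power saving, over the even primitive characters to moduli $q_1q_2\asymp Q$, where $q_2\asymp Q^{\delta_1}$ and $0<\delta_1<0.0004$. We give a short proof of their formula, which is unconditional and allows $\delta_1\le0.01$. It needs no spectral theory, no Voronoi summation and no bounds for complete correlation sums of hyper-Kloosterman sums, and there are no off-diagonal main terms.
\end{abstract}
\maketitle

\section{Introduction}

Asymptotic formulas for moments of $L$-functions go back to Hardy and Littlewood and to Ingham, who treated the second and fourth moments of the zeta function. Precise conjectures are now available for general families \cite{CFKRS}. For the characters to a single modulus, power savings are known in degree four: see Young \cite{Young} for $|L(\frac12,\chi)|^4$, and Blomer--Mili\'cevi\'c \cite{BM} and Kowalski--Michel--Sawin \cite{KMS} for $|L(\frac12,f\otimes\chi)|^2$.

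An average over the modulus brings degree six within reach. Conrey, Iwaniec and Soundararajan \cite{CIS} evaluated the sixth moment of Dirichlet $L$-functions with a short integration along the critical line. Chandee, Li, Matom\"aki and Radziwi{\l\l} \cite{CLMR} dispensed with that integration by applying the Kuznetsov formula to the unbalanced sums which then appear.

Chen and Lin \cite{CL} obtained the corresponding result for $|L(\frac12,\chi)L(\frac12,f\otimes\chi)|^2$, for factorable moduli and under Selberg's eigenvalue conjecture. Their proof computes off-diagonal main terms, applies the Kuznetsov formula twice, and bounds correlations of hyper-Kloosterman sums by algebraic geometry and $p$-adic stationary phase.

The closest later work is that of Sharma \cite{Sharma}. He evaluates a degree six moment involving a $\mathrm{GL}(3)$ cusp form, over moduli with a prime factor of size $Q^\delta$, $\delta<1/3056$, and he remarks that his method adapts to moments of the present type. His argument is unconditional. It combines the Kuznetsov formula, the spectral large sieve and the Kim--Sarnak bound with a bilinear estimate of Dasgupta, Leung and Young \cite{DLY}. We show that the spectral theory can be left out altogether.

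\begin{thm}\label{thm:central}
Fix a holomorphic Hecke cusp form $f$ of weight $\kappa$ for $\mathrm{SL}(2,\mathbb Z)$, with normalized eigenvalues $\lambda_f(n)$, and fix $0<\delta_1\le1/100$. Suppose that $Q\ge3$, $Q_1Q_2\asymp Q$ and $Q_2\asymp Q^{\delta_1}$. Let $\Psi_1,\Psi_2$ be smooth and supported on $[1,2]$, with $\Psi_i^{(j)}\ll_jQ^{j\eps}$. Then
\begin{multline*}
\sum_{\substack{(q_1q_2,6)=1\\(q_1,q_2)=1}}\Psi_1\Big(\frac{q_1}{Q_1}\Big)\Psi_2\Big(\frac{q_2}{Q_2}\Big)\ \sumb_{\chi\bmod q_1q_2}\big|L(\tfrac12,\chi)L(\tfrac12,f\otimes\chi)\big|^2\\
=\sum_{\substack{(q_1q_2,6)=1\\(q_1,q_2)=1}}\Psi_1\Big(\frac{q_1}{Q_1}\Big)\Psi_2\Big(\frac{q_2}{Q_2}\Big)\phi^\flat(q_1q_2)g(q_1q_2)+O\big(Q^{2-\delta_1/4+O(\eps)}\big).
\end{multline*}
Here $\flat$ restricts to the even primitive characters, $\phi^\flat(q)$ is their number, and
\begin{equation}\label{eq:g}
g(q)=2c_1h_qL(1,f)L(1,\sym^2f)\big((\log q+c_2+i_q)(\log q+c_3+j_q)+c_4+k_q\big),
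\end{equation}
with the constants given in Appendix \ref{app}.
\end{thm}

\begin{rem}
The constants are those of \cite{CL}, and for small $\eps$ the error is $O(Q^{2-\delta_1/5})$. So Theorem \ref{thm:central} contains \cite[Theorem 1.2]{CL}. Likewise Theorem \ref{thm:shift} below contains the shifted version, \cite[Theorem 2.1]{CL}. Beyond the standard theory of the $L$-functions involved, we quote only the classical results listed in Lemma \ref{lem:quoted}.
\end{rem}

\subsection{Sketch of proof}
We give $|L(\frac12,\chi)|^2$ and $|L(\frac12,f\otimes\chi)|^2$ separate approximate functional equations. This leads to
\[
\sum_q\ \sumb_{\chi\bmod q}\ \sum_{a\sim A,\ b\sim B}\ \sum_{m\sim M,\ n\sim N}\frac{\lambda_f(m)\lambda_f(n)\chi(am)\cb(bn)}{\sqrt{abmn}},\qquad AB\le Q,\quad MN\le Q^2.
\]
The terms $am=bn$ now give the whole main term, so upper bounds suffice for the rest. There are three ranges of $H=AM/(BN)\ge1$.

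If $H\le Q^{1/4}$, we switch to the complementary divisor as in \cite{CIS}. Principal characters are harmless because $L(s,f)$ is entire. Li, Li and Lin \cite{LLL} exploit cuspidality in the same way, and they also truncate several M\"obius variables at once, as we do.

If $H>QQ_2^2$, we dualize $a$ and $m$, which produces the cube of a Gauss sum. We then apply Cauchy--Schwarz with $q_2$ outside the square. This is the device of Iwaniec \cite{Iw} and Luo \cite{Luo}, also used in \cite{CL,LLL,Sharma}. Square root cancellation modulo $q_2$ is needed only on average over the frequencies, and this follows from Parseval's identity.

In the middle range we dualize so that a single Gauss sum remains, against $\chi(c)\cb(k)$ with $c\le C$. As in \cite[Section 2.3]{Sharma}, reciprocity, Poisson summation in the modulus and Selberg's identity lead to a bilinear form in Kloosterman sums $S(l,1;c)$. The estimate of \cite{DLY} succeeds if $C<QH^{1/4}$. We observe that when the coefficient of $c$ is $\lambda_f(c)$, Wilton's bound removes one of its terms, and $C<QH^{1/2}$ is then enough. Moreover, there are two ways to arrive at a single Gauss sum.
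\begin{itemize}
\item Dualizing $b$ and $m$ gives $C=QA/B$. This works if $A/B<H^{1/4}$.
\item Dualizing $a$ gives $c=m$ and $C\le Q\sqrt{HB/A}$. This works if $A/B>1$.
\end{itemize}
The two cases overlap, so nothing is left for the Kuznetsov formula.

\section{A shifted moment}

For primitive $\chi\bmod q$ put $\epsilon_\chi=\tau(\chi)/\sqrt q$, where $\tau$ is the Gauss sum. Let $\chi$ be even and $q>1$. The entire functions
\begin{align*}
\Lambda(\tfrac12+s,\chi)&=(q/\pi)^{s/2}\,\Gamma(\tfrac14+\tfrac s2)L(\tfrac12+s,\chi),\\
\Lambda(\tfrac12+s,f\otimes\chi)&=(q/2\pi)^{s}\,\Gamma(\tfrac\kappa2+s)L(\tfrac12+s,f\otimes\chi)
\end{align*}
satisfy functional equations under $(s,\chi)\mapsto(-s,\cb)$, with root numbers $\epsilon_\chi$ and $i^\kappa\epsilon_\chi^2$. For $\al=(\alpha_1,\alpha_2)$ and $\be=(\beta_1,\beta_2)$ set
\[
\Lambda(\chi;\al,\be)=\Lambda(\tfrac12+\alpha_1,\chi)\Lambda(\tfrac12-\beta_1,\cb)\Lambda(\tfrac12+\alpha_2,f\otimes\chi)\Lambda(\tfrac12-\beta_2,f\otimes\cb).
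\]
Since $\epsilon_\chi\epsilon_{\cb}=1$, this is invariant under each of the swaps $\alpha_1\leftrightarrow\beta_1$ and $\alpha_2\leftrightarrow\beta_2$. We write $\sum_{\rm sw}$ for a sum over the four pairs $(\al',\be')$ obtained from $(\al,\be)$ by these swaps. The archimedean factor of $\Lambda(\chi;\al,\be)$ is
\[
\mathcal G_q(\al,\be)=\Big(\frac q\pi\Big)^{\frac{\alpha_1-\beta_1}2}\Big(\frac q{2\pi}\Big)^{\alpha_2-\beta_2}\Gamma(\tfrac14+\tfrac{\alpha_1}2)\Gamma(\tfrac14-\tfrac{\beta_1}2)\Gamma(\tfrac\kappa2+\alpha_2)\Gamma(\tfrac\kappa2-\beta_2).
\]
Put $\sigma(x;\al)=\sum_{am=x}a^{-\alpha_1}m^{-\alpha_2}\lambda_f(m)$ and $\mathcal B_p(\al,\be)=\sum_{k\ge0}\sigma(p^k;\al)\sigma(p^k;-\be)p^{-k}$. Let $\mathcal Z_p$ be the Euler factor of
\[
\mathcal Z=\zeta(1+\alpha_1-\beta_1)\zeta(1+\alpha_2-\beta_2)L(1+\alpha_2-\beta_2,\sym^2f)L(1+\alpha_1-\beta_2,f)L(1+\alpha_2-\beta_1,f),
\]
and let $\mathcal A_p=\mathcal B_p/\mathcal Z_p$. Define
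\begin{equation}\label{eq:Q}
\mathcal Q(q;\al,\be)=\mathcal G_q(\al,\be)\sum_{(x,q)=1}\frac{\sigma(x;\al)\sigma(x;-\be)}x=\mathcal G_q\,\mathcal Z\prod_{p\mid q}\mathcal Z_p^{-1}\prod_{p\nmid q}\mathcal A_p .
\end{equation}
If $\Re\alpha_i,-\Re\beta_i\ge-\eta$ with $0\le\eta<\frac14$, then $\mathcal A_p=1+O(p^{-2+4\eta})$. The last expression therefore continues $\mathcal Q$ meromorphically to this region. Finally, put $\widetilde{\mathcal Q}(q;\al,\be)=\sum_{\rm sw}\mathcal Q(q;\al',\be')$ and
\[
\sumq F(q)=\sum_{(q_2,6)=1}\ \sum_{(q_1,6q_2)=1}\Psi_1\Big(\frac{q_1}{Q_1}\Big)\Psi_2\Big(\frac{q_2}{Q_2}\Big)F(q_1q_2).
\]

\begin{thm}\label{thm:shift}
In the setting of Theorem \ref{thm:central}, let $Q$ be large. Uniformly for $\alpha_i,\beta_i\ll1/\log Q$ with $\alpha_i\ne\beta_i$,
\[
\sumq\ \sumb_{\chi\bmod q}\Lambda(\chi;\al,\be)=\sumq\phi^\flat(q)\widetilde{\mathcal Q}(q;\al,\be)+O\big(Q^{2-\delta_1/4+O(\eps)}\big).
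\]
\end{thm}

\section*{Notation and assumptions}

We may assume that $Q=Q_1Q_2$, that $\eps$ is small and that $Q$ is large. We write $U\lle W$ for $|U|\ll Q^{O(\eps)}W$, with an absolute constant in the exponent, and $U\approx W$ for $U\lle W\lle U$. All parameters are at most $Q^{O(1)}$. Thus logarithms and divisor functions are $\lle1$, and so is $\lambda_f(n)$ by Deligne's bound. A quantity is \emph{negligible} if it is $O(Q^{-100})$. A \emph{combination} is a sum or integral whose coefficients have total mass $\lle1$. We put
\[
\E=Q^2Q_2^{-1/4},\qquad D=Q_2^{1/2},\qquad \ex(x)=e^{2\pi ix}.
\]

A smooth function $V$ is \emph{flat} if it is supported in a fixed compact subset of $(0,\infty)$ and $V^{(j)}\ll_jQ^{O((j+1)\eps)}$. Its Fourier transform $\widehat V$ and Mellin transform $\widetilde V$ decay rapidly beyond height $Q^{O(\eps)}$. The letter $V$ denotes a flat function which may change at each occurrence. From now on $\Psi_1,\Psi_2$ may be any flat functions on $[1,2]$. They can then absorb a factor $(q/Q)^s$ with $\Re s\ll1$ and $s\lle1$.

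A star restricts a sum to primitive characters or to reduced residues, and $S(m,n;c)$ is the Kloosterman sum. We write $h^\sharp$ for the powerful part of $h$. There are $O(\sqrt x)$ powerful numbers up to $x$, so
\begin{equation}\label{eq:powerful}
\sum_{h\le x}\sqrt{h^\sharp}\ll x\log2x .
\end{equation}

\section{Preliminary setup}

\subsection{Some lemmas}

\begin{lem}\label{lem:quoted}
The following classical results hold.

\textup{(a) (Large sieve, \cite[Theorems 7.13 and 7.17]{IK}.)} For $K,T\ge1$,
\begin{align*}
\sum_{k\le K}\ \sumstar_{\psi\bmod k}\Big|\sum_{n\le N}a_n\psi(n)\Big|^2&\ll(K^2+N)\sum|a_n|^2,\\
\sum_{k\le K}\ \sumstar_{\psi\bmod k}\int_{-T}^T\Big|\sum_{n\le N}a_n\psi(n)n^{it}\Big|^2dt&\ll(K^2T+N)\sum|a_n|^2 .
\end{align*}

\textup{(b) (Wilton, see \cite[Theorem 5.3]{IwT}.)} Uniformly in $\theta\in\mathbb R$, we have $\sum_{n\le x}\lambda_f(n)\ex(n\theta)\ll x^{1/2+\eps}$.

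\textup{(c) (Weil \cite{Weil}, \cite[Corollary 11.12]{IK}; Deligne \cite{Del}.)} We have $S(l,1;c)\ll c^{1/2+\eps}$. For a prime $p\nmid l$ and any character $\psi\bmod p$,
\[
\Big|\ \sumstar_{v\bmod p}\psi(v)\ex\Big(\frac{l(v+\bar v)}p\Big)\Big|\le2\sqrt p,\qquad
\Big|\sum_{xyz\equiv l\,(p)}\ex\Big(\frac{x+y+z}p\Big)\Big|\le3p .
\]

\textup{(d) (Selberg's identity, see \cite{Mat}.)} $S(m,n;c)=\sum_{s\mid(m,n,c)}s\,S(mn/s^2,1;c/s)$.
\end{lem}

For $\psi$ of conductor at most $K$ and $|t|\le T$, the approximate functional equations of $L(\frac12+it,\psi)^2$ and $L(\frac12+it,f\otimes\psi)^2$ have lengths $(KT)^{1+\eps}$ and $(KT)^{2+\eps}$. Hence (a) gives the standard bounds
\begin{equation}\label{eq:fourth}
\begin{split}
\sum_{k\le K}\ \sumstar_{\psi\bmod k}\int_{-T}^T|L(\tfrac12+it,\psi)|^4dt&\lle K^2T,\\
\sum_{k\le K}\ \sumstar_{\psi\bmod k}\int_{-T}^T|L(\tfrac12+it,f\otimes\psi)|^4dt&\lle K^2T^2 .
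\end{split}
\end{equation}

For $(xy,q)=1$ we have
\begin{align}
\sumstar_{\chi\bmod q}\chi(x)\cb(y)&=\sum_{dr=q,\ r\mid x-y}\mu(d)\phi(r),\label{eq:orth}\\
\sumstar_{\chi\bmod q}\tau(\chi)\chi(x)\cb(y)&=\sum_{dr=q,\ (d,r)=1}\mu^2(d)\phi(r)\,\ex\Big(\frac{y\overline{dx}}r\Big).\label{eq:gauss}
\end{align}
The first identity is M\"obius inversion. For the second, open the Gauss sum and use the first. The sum of $\ex(z/q)$ over the units $z\bmod q$ with $z\equiv y\bar x\pmod r$ is $\mu(d)\ex(y\overline{dx}/r)$ if $(d,r)=1$, and is zero otherwise.

In both identities we shall make $r=q_1q_2/d$ a smooth variable by writing
\begin{equation}\label{eq:mob}
\phi(r)1_{(x,r)=1}1_{(q_1,6q_2)=1}=r\sum_{u\mid r}\frac{\mu(u)}u\sum_{g\mid(x,r)}\mu(g)\sum_{j\mid(q_1,6q_2)}\mu(j).
\end{equation}
Fix the tuple $(q_2,d,u,g,j)$, where $j\mid6q_2$. Then $r$ runs over all positive multiples of
\begin{equation}\label{eq:w}
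gw:=\big[g,\,u,\,jq_2/(jq_2,d)\big],\qquad\text{and}\qquad w\ll uQ_2^2 .
\end{equation}

Our basic Dirichlet polynomials are
\[
P_A(\chi)=A^{-1/2}\sum_a\chi(a)V(a/A),\qquad F_M(\chi)=M^{-1/2}\sum_m\lambda_f(m)\chi(m)V(m/M).
\]

\begin{lem}\label{lem:dual}
Let $\chi$ be even and primitive modulo $q\asymp Q$. Up to negligible errors, $P_A(\chi)$ and $F_M(\chi)$ are combinations of expressions
\[
\epsilon_\chi\Big(\frac qQ\Big)^s\frac1{\sqrt{A^*}}\sum_{a\le A^*}\xi_a\cb(a)\qquad\text{and}\qquad\epsilon_\chi^2\Big(\frac qQ\Big)^s\frac1{\sqrt{M^*}}\sum_{m\le M^*}\xi_m\cb(m)
\]
respectively. Here $A^*\approx Q/A$, $M^*\approx Q^2/M$, $|\Re s|\le1$ and $s,\xi_a,\xi_m\lle1$. The combinations and these parameters do not depend on $q$ or $\chi$.
\end{lem}

\begin{proof}
Mellin inversion and the functional equation give
\[
P_A(\chi)=\epsilon_\chi\sum_a\frac{\cb(a)}{\sqrt a}\,\frac1{2\pi i}\int_{(1)}\widetilde V(\tfrac12-s)\frac{\Gamma(\frac14+\frac s2)}{\Gamma(\frac14-\frac s2)}\Big(\frac q{\pi aA}\Big)^sds .
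\]
Moving the contour to the right discards the terms $a>A^*=Q^{1+O(\eps)}/A$. For the others, move it to $\Re s=-\frac12+\eps$ and truncate at height $Q^{O(\eps)}$. The same steps apply to $F_M$, whose kernel is $\Gamma(\frac\kappa2+s)\Gamma(\frac\kappa2-s)^{-1}(q^2/4\pi^2mM)^s$.
\end{proof}

\subsection{Dissection}
Let $\bs=(s_1,s_2)$. The entire function $\sum_{\rm sw}\Lambda(\chi;\al'+\bs,\be'-\bs)$ is even in each $s_i$, and it equals $4\Lambda(\chi;\al,\be)$ at $\bs=0$. By Cauchy's theorem,
\begin{equation}\label{eq:afe}
\Lambda(\chi;\al,\be)=\frac1{(2\pi i)^2}\int_{(1)}\int_{(1)}\sum_{\rm sw}\Lambda(\chi;\al'+\bs,\be'-\bs)\frac{ds_1\,ds_2}{s_1s_2}.
\end{equation}
On these lines the summand is
\[
\mathcal G_q(\al'+\bs,\be'-\bs)\sum_{a,b,m,n}\frac{\lambda_f(m)\lambda_f(n)\chi(am)\cb(bn)}{a^{\alpha_1'}b^{-\beta_1'}m^{\alpha_2'}n^{-\beta_2'}(ab)^{1/2+s_1}(mn)^{1/2+s_2}}.
\]
Let $\mathcal D(q)$ be the contribution of the terms $am=bn$ to \eqref{eq:afe}. It does not depend on $\chi$.

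\begin{prop}\label{prop:diag}
For $q\asymp Q$ we have $\mathcal D(q)-\widetilde{\mathcal Q}(q;\al,\be)\lle Q^{-1/5}$.
\end{prop}

\begin{proof}
The quantity $\mathcal D(q)$ is the integral \eqref{eq:afe} with $\mathcal Q(q;\cdot)$ in place of $\Lambda(\chi;\cdot)$. Move both lines to real part $\eps$, and then one after the other to real part $-\frac15$. By \eqref{eq:Q}, up to an error $\lle Q^{-1/5}$ we are left with
\begin{equation}\label{eq:circle}
\frac1{(2\pi i)^2}\oint_{|s_1|=\eps}\oint_{|s_2|=\eps}\sum_{\rm sw}\mathcal Q(q;\al'+\bs,\be'-\bs)\frac{ds_1\,ds_2}{s_1s_2}.
\end{equation}
Besides $s_i=0$, each term has a simple pole at $s_i=(\beta_i'-\alpha_i')/2$. There $\alpha_i'+s_i=\beta_i'-s_i=(\alpha_i+\beta_i)/2$. Swapping $\alpha_i'$ and $\beta_i'$ leaves this value unchanged and reverses the sign of $1/s_i$, so these residues cancel in pairs. Hence \eqref{eq:circle} equals $\widetilde{\mathcal Q}(q;\al,\be)$.
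\end{proof}

In the terms $am\ne bn$ we localize $a,b,m,n$ smoothly at dyadic scales $A,B,M,N\ge1$. Moving the contours to the right shows that we may assume
\begin{equation}\label{eq:sizes}
AB\le Q^{1+\eps},\qquad MN\le Q^{2+\eps}.
\end{equation}
We then move to $\Re s_i=\eps$, truncate at height $Q^\eps$, and absorb the powers of $a,b,m,n,q$ into the weights. Put
\[
\mathcal S=\sumq\ \sumb_{\chi\bmod q}P_A(\chi)F_M(\chi)P_B(\cb)F_N(\cb),
\]
and let $\mathcal S'$ be the same sum without the terms $am=bn$. Up to a negligible error, the off-diagonal part of the moment is a combination of sums $\mathcal S'$. Write
\[
X=AM,\qquad Y=BN,\qquad H=X/Y .
\]
Replacing $\chi$ by $\cb$ if necessary, we assume $H\ge1$.

\begin{prop}[Balanced sums]\label{prop:bal}
If $H\le Q^{1/4}$, then $\mathcal S'\lle\E$.
\end{prop}

\begin{prop}[Unbalanced sums]\label{prop:unbal}
If $H>Q^{1/4}$, then $\mathcal S'=\mathcal S\lle\E$.
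\end{prop}

\section{Proof of Theorem \ref{thm:shift} and Proposition \ref{prop:unbal}}

Theorem \ref{thm:shift} follows at once from Propositions \ref{prop:diag}--\ref{prop:unbal}. Proposition \ref{prop:bal} is proved in Section \ref{sec:bal}. Here we deduce Proposition \ref{prop:unbal} from two estimates, which are proved in Sections \ref{sec:one} and \ref{sec:three}.

Call a sequence $\gamma_c\lle1$ \emph{oscillating} if
\begin{equation}\label{eq:osc}
\sum_{c\le x}\gamma_{nc}\,\ex(c\theta)\lle\sqrt x\qquad\text{for all integers $n\ge1$, all $x>0$ and all $\theta\in\mathbb R$.}
\end{equation}
This property survives each of the following operations:
\begin{itemize}
\item multiplication by a function whose supremum and total variation are $\lle1$, by partial summation;
\item restriction to the $c$ coprime to a given integer, by M\"obius inversion;
\item passage to the sequence $c\mapsto\gamma_{sc/d}$, where $\gamma$ vanishes at non-integers.
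\end{itemize}
The sequence $\lambda_f(c)V(c/M)$ is oscillating, by Lemma \ref{lem:quoted}(b) and the relation $\lambda_f(nc)=\sum_{i\mid(n,c)}\mu(i)\lambda_f(n/i)\lambda_f(c/i)$. We put
\[
\vartheta=\tfrac14\ \text{ for general }\gamma,\qquad\vartheta=\tfrac12\ \text{ for oscillating }\gamma .
\]

\begin{prop}\label{prop:one}
Let $1\le C,K\le Q^2$ and $H=CQ/K\ge D$. If $\gamma_c,\xi_k\lle1$, then
\[
\frac1{\sqrt{CK}}\sumq\ \sumb_{\chi\bmod q}\epsilon_\chi\sum_{c\le C}\sum_{k\le K}\gamma_c\xi_k\chi(c)\cb(k)\lle\E+Q_2^{3/2}\big(Q^2H^{-1/2}+QC^{1/2}H^{1/4}+QCH^{-\vartheta}\big).
\]
\end{prop}

\begin{prop}\label{prop:three}
If $1\le L\lle Q_1^2$ and $\xi_l\lle1$, then
\[
\frac1{\sqrt L}\sumq\ \sumb_{\chi\bmod q}\epsilon_\chi^3\sum_{l\le L}\xi_l\cb(l)\lle\E .
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:unbal}]
We dualize by means of Lemma \ref{lem:dual}. If a dual sum is empty, then $\mathcal S$ is negligible.

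If $H>QQ_2^2$, dualize $P_A(\chi)$ and $F_M(\chi)$. This gives sums as in Proposition \ref{prop:three}, with $L\approx Q^3/H\le Q_1^2$.

Now let $Q^{1/4}<H\le QQ_2^2$. We reach the sums of Proposition \ref{prop:one} in one of two ways.
\begin{itemize}
\item If $A/B\le H^{1/6}$, dualize $P_B(\cb)$ and $F_M(\chi)$. The root number is $\epsilon_{\cb}\epsilon_\chi^2=\epsilon_\chi$, and
\[
C\approx QA/B\le QH^{1/6},\qquad K\approx Q^2N/M,\qquad\vartheta=\tfrac14 .
\]
\item If $A/B>H^{1/6}$, dualize $P_A(\chi)$. Then $\gamma_c=\lambda_f(c)V(c/M)$. Since $M^2=MN\cdot HB/A$, \eqref{eq:sizes} gives
\[
C\asymp M\lle QH^{5/12},\qquad K\approx QBN/A,\qquad\vartheta=\tfrac12 .
\]
\end{itemize}
In both cases $CQ/K\approx H$ and $C\lle QH^{\vartheta-1/12}$. In particular $C,K\le Q^2$ and $CQ/K\ge D$. Therefore
\[
\mathcal S\lle\E+Q_2^{3/2}\big(Q^2H^{-1/12}+Q^{3/2}H^{11/24}\big)\le\E+Q_2^{3/2}Q^{2-1/48}+Q_2^{5/2}Q^{2-1/24}.
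\]
This is $\ll\E$ because $\delta_1\le1/100$.
\end{proof}

\section{Balanced sums}\label{sec:bal}

Write $P_A(\chi)F_M(\chi)=\sum_x\mathbf a(x)\chi(x)$ and $P_B(\cb)F_N(\cb)=\sum_y\mathbf b(y)\cb(y)$. Thus $\mathbf a(x)\lle X^{-1/2}$ is supported on $x\asymp X$, and $\mathbf b(y)\lle Y^{-1/2}$ on $y\asymp Y$.

\subsection{Sums with a congruence condition}
Fix a sign. For $g\mid r$ put
\[
\mathcal C_F(r;d,g)=\sum_{\substack{x\equiv\pm y\,(r)\\ g\mid x,\ (xy,d)=1}}\mathbf a(x)\mathbf b(y)F(x,y).
\]

\begin{lem}\label{lem:cong}
Let $1\le T\le Q$. Suppose that $x^iy^j\partial_x^i\partial_y^jF\ll_{i,j}Q^{O((i+j+1)\eps)}T^{i+j}$ for $x\asymp X$ and $y\asymp Y$. Then
\[
\mathcal C_F(r;d,g)\lle\frac1r\sum_{k\mid r/g}\M_T(k),
\]
where the numbers $\M_T(k)\ge0$ do not depend on $F,r,d,g$ and satisfy
\[
\M_T(1)\lle T^{3/2}+Q^{1/2}T^{3/4},\qquad\sum_{1<k\le K}\M_T(k)\lle K^2T^{3/2}.
\]
\end{lem}

\begin{proof}
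Cut $F$ off smoothly to $x\asymp X$, $y\asymp Y$ and apply Mellin inversion. Up to a negligible error,
\[
F(x,y)=\int_{-T_1}^{T_1}\int_{-T_1}^{T_1}F^*(t,t')x^{it}y^{it'}\,dt\,dt',\qquad T_1\approx T,
\]
and $\|F^*\|_2\lle1$ by Plancherel's theorem. Sort the terms by $\ell=(x,r)=(y,r)$, so that $g\mid\ell\mid r$ and $(\ell,d)=1$. Detect $x/\ell\equiv\pm y/\ell$ by the characters modulo $r/\ell$.

Consider the character induced by a primitive $\psi\bmod k$, where $k\mid r/\ell$, and put $\Delta=dr/\ell$. Open $x=am$ and write $\ell_1=(a,\ell)$. Up to a factor of modulus one, the sum over $x$ is
\[
X^{-1/2}\sum_{\ell_1\ell_2=\ell}\ \sum_{(a,\ell_2\Delta)=1}\psi(a)a^{it}V\Big(\frac{\ell_1a}A\Big)\sum_{(m,\Delta)=1}\lambda_f(\ell_2m)\psi(m)m^{it}V\Big(\frac{\ell_2m}M\Big).
\]
The Dirichlet series of the two inner sums are $L(s-it,\psi)$ and $L(s-it,f\otimes\psi)$, each multiplied by a finite Euler product which is $\lle1$ for $\Re s\ge\frac12$. Apply Mellin inversion and move to $\Re s=\frac12$. Only the first series can have a pole, and only if $k=1$. So the sum over $x$ is $\lle\ell^{-1/2}\mathcal L_{\mathbf a}(\psi,t)$, where
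\begin{gather*}
\mathcal L_{\mathbf a}(\psi,t)=\big(I(\psi,t)+1_{k=1}A^{1/2}|\widetilde V(1+it)|\big)\,I(f\otimes\psi,t),\\
I(\cdot,t)=\int_{\mathbb R}\big|\widetilde V(\tfrac12+iv)L(\tfrac12+iv-it,\cdot)\big|\,dv .
\end{gather*}
The sum over $y$ is treated in the same way. With norms taken in $L^2[-T_1,T_1]$, put
\[
\M_T(k)=1_{k=1}+\sumstar_{\psi\bmod k}\|\mathcal L_{\mathbf a}(\psi,\cdot)\|\,\|\mathcal L_{\mathbf b}(\overline\psi,\cdot)\| .
\]
Since $\ell\phi(r/\ell)\approx r$, the bound for $\mathcal C_F$ follows from Cauchy--Schwarz in $(t,t')$.

By H\"older's inequality and \eqref{eq:fourth}, the sum of $\|I(\psi,\cdot)I(f\otimes\psi,\cdot)\|^2$ over the $\psi$ of conductor at most $K$ is $\lle K^2T^{3/2}$. This proves the claim for $k>1$. It also gives $\M_T(1)\lle(T^{3/4}+A^{1/2})(T^{3/4}+B^{1/2})$, and we conclude by \eqref{eq:sizes}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bal}}
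By \eqref{eq:sizes}, $X=(XYH)^{1/2}\lle Q^{13/8}$. By \eqref{eq:orth},
\[
\mathcal S'=\frac12\sum_\pm\sumq\sum_{dr=q}\mu(d)\phi(r)\sum_{\substack{x\equiv\pm y\,(r),\ x\ne\pm y\\(xy,d)=(x,r)=1}}\mathbf a(x)\mathbf b(y)+O(Q^{1+O(\eps)}).
\]
The error accounts for the terms $x=y$ with the lower sign, which force $r=1$. Now insert \eqref{eq:mob}.

\emph{The terms with $dug>D$.} Each $q$ arises from $\lle1$ tuples $(q_2,d,u,g,j)$. The terms $x=y$ contribute $\lle1/g$ to $\mathcal C_1(r;d,g)$. So by Lemma \ref{lem:cong} with $F=1$ and $T=1$, a given $q$ and tuple contribute
\[
\lle\frac q{dug}+\frac1u\sum_{k\mid q/(dg)}\M_1(k).
\]
For $k>1$ we use $1/u<dg/D\le q/(kD)$. The sum over $q$ is then
\[
\lle\frac{Q^2}D+Q\M_1(1)+\frac{Q^2}D\sum_{1<k\le4Q}\frac{\M_1(k)}{k^2}\lle\frac{Q^2}D+Q^{3/2}\ll\E .
\]

\emph{The terms with $dug\le D$.} There are $\lle Q_2D$ such tuples; fix one. The variable $r$ runs over the multiples of $gw$, with weight $(R/u)V(r/R)$, where $R=Q/d$. Write $|x\mp y|=rh$. Then $1\le h\ll H_0:=X/R\lle dQ^{5/8}$, and the condition $gw\mid r$ becomes $x\equiv\pm y\pmod{gwh}$. So the tuple contributes
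\[
\frac Ru\sum_{h\ll H_0}\mathcal C_{F_h}(gwh;d,g),\qquad F_h(x,y)=V\Big(\frac{|x\mp y|}{hR}\Big).
\]
For $h_0\le h<2h_0$, Lemma \ref{lem:cong} applies with $T\asymp H_0/h_0$. The sum of $|\mathcal C_{F_h}|$ over these $h$ is
\[
\lle\sum_{k\le2wh_0}\frac{\M_T(k)}k\lle wh_0T^{3/2}+Q^{1/2}T^{3/4}\ll wH_0^{3/2}+Q^{1/2}H_0^{3/4}.
\]
By \eqref{eq:w}, all the tuples together contribute
\[
\lle Q_2D\big(Q_2^2D^{1/2}Q^{31/16}+Q^{63/32}\big)=Q_2^{15/4}Q^{2-1/16}+Q_2^{3/2}Q^{2-1/32}\ll\E .
\]
This proves Proposition \ref{prop:bal}. \qed

\section{Bound from additive reciprocity}\label{sec:one}

\subsection{A mean square of Kloosterman sums}
For $w=1$ and $\vartheta=\frac14$, the next lemma is essentially the estimate of Dasgupta, Leung and Young \cite{DLY}, in the form quoted in \cite[Section 2.3.3]{Sharma}. Our addition is the case $\vartheta=\frac12$. An identity of the same kind as \eqref{eq:identity} underlies Herman's work \cite{Her} on Rankin--Selberg $L$-functions.

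\begin{lem}\label{lem:ms}
Let $\gamma_c\lle1$ be supported on $C/2<c\le C$ with $(c,w)=1$. If $H\ge\max(1,wC^2/L)$, then
\[
\sum_{|l|\le L}\Big|\sum_c\gamma_cS(l\bar w,1;c)\Big|^2\lle L\big(CH^{3/2}+C^2H^{1-2\vartheta}\big).
\]
\end{lem}

\begin{proof}
Take an even Schwartz function $\Phi\ge1_{[-1,1]}$ with $\widehat\Phi$ supported in $[-1,1]$, and insert the weight $\Phi(l/L)$. Write
\[
S(l\bar w,1;c)=\sumstar_{1\le x\le c}\ex\Big(\frac{lx+\overline{wx}}c\Big),
\]
expand the square, and apply Poisson summation in $l$. We obtain the upper bound
\[
L\sum_{c,c'}\gamma_c\overline{\gamma_{c'}}\ \sumstar_{1\le x\le c}\ \sum_{\substack{x'\in\mathbb Z\\(x',c')=1}}\ex\Big(\frac{\overline{wx}}c-\frac{\overline{wx'}}{c'}\Big)\widehat\Phi\Big(\frac{Lh}{wcc'}\Big),\qquad h=w(xc'-x'c).
\]
Here $|h|\le wC^2/L\le H$. If $h=0$, then $c=c'$ and $x=x'$, and these terms give $\lle LC^2$.

Fix a nonzero multiple $h$ of $w$. Consider the solutions of
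\[
zc'-z'c=h,\qquad(z,c)=(z',c')=1,
\]
modulo the translation $z\mapsto z+c$, $z'\mapsto z'+c'$. Since $(w,cc')=1$, the pairs $z=wx$, $z'=wx'$ represent each class exactly once. We claim that
\begin{equation}\label{eq:identity}
\sum_{\text{classes}}\ex\Big(\frac{\bar z}c-\frac{\overline{z'}}{c'}\Big)=\ex\Big(\frac{c^2+c'^2}{cc'h}\Big)\sum_{n\mid(c,c')}\mu(n)\sumstar_{\substack{v\bmod h\\ c'/n\equiv vc/n\,(h)}}\ex\Big(-\frac{v+\bar v}h\Big).
\end{equation}
To see this, choose matrices in $\mathrm{SL}(2,\mathbb Z)$ of the form
\[
\rho=\begin{pmatrix}y&*\\c&z\end{pmatrix},\qquad\rho'=\begin{pmatrix}y'&*\\c'&z'\end{pmatrix},\qquad\text{and write}\qquad\omega=\rho'\rho^{-1}=\begin{pmatrix}v'&*\\h&v\end{pmatrix}.
\]
Then $y\equiv\bar z\pmod c$, $y'\equiv\overline{z'}\pmod{c'}$ and $v'\equiv\bar v\pmod h$. The lower left entries of $\rho'=\omega\rho$ and $\rho=\omega^{-1}\rho'$ give $c'=hy+vc$ and $c=v'c'-hy'$. Hence
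\[
\frac yc-\frac{y'}{c'}=\frac{c^2+c'^2}{cc'h}-\frac{v+v'}h .
\]
A class is determined by $y\bmod c$, or equivalently by $v\bmod h$. A unit $v$ occurs exactly when $y=(c'-vc)/h$ is an integer coprime to $c$. Indeed, in that case we may complete $y,c$ to a matrix $\rho$ and $h,v$ to a matrix $\omega$, and take $\rho'=\omega\rho$. Detecting $(y,c)=1$ by M\"obius inversion gives \eqref{eq:identity}.

The weight $\widehat\Phi(Lh/(wcc'))\,\ex((c^2+c'^2)/(cc'h))$ has bounded derivatives in $c/C$ and $c'/C$. By Fourier inversion it is a combination of additive characters in $c$ and $c'$. For given $h$ and $n\le C$, it thus remains to bound
\begin{equation}\label{eq:op}
\sumstar_{v\bmod h}\ex\Big(-\frac{v+\bar v}h\Big)\sum_{a\bmod h}U_\theta(a)\overline{U_{\theta'}(va)},\qquad U_\theta(a)=\sum_{c\equiv a\,(h)}\gamma_{nc}\,\ex(c\theta).
\end{equation}
The maps $U(a)\mapsto U(va)$ form a unitary representation of the abelian group $(\mathbb Z/h\mathbb Z)^\times$, which splits into characters. So \eqref{eq:op} has modulus at most $\mathcal K(|h|)\|U_\theta\|_2\|U_{\theta'}\|_2$, where for $h\ge1$
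\[
\mathcal K(h)=\max_{\psi\bmod h}\Big|\ \sumstar_{v\bmod h}\psi(v)\ex\Big(\frac{v+\bar v}h\Big)\Big|\lle\sqrt{hh^\sharp}.
\]
Here we used Lemma \ref{lem:quoted}(c) at the primes exactly dividing $h$, and the trivial bound modulo $h^\sharp$. By \eqref{eq:powerful}, $\sum_{h\le x}\mathcal K(h)\lle x^{3/2}$.

Trivially $\|U_\theta\|_2^2\lle C/n+C^2/(n^2|h|)$. Summing over $h$ and $n$ proves the lemma for $\vartheta=\frac14$. If $\gamma$ is oscillating, then Parseval's identity and \eqref{eq:osc} give instead
\[
\|U_\theta\|_2^2=\frac1{|h|}\sum_{b\bmod h}\Big|\sum_{c\le C/n}\gamma_{nc}\,\ex\Big(c\theta+\frac{cb}h\Big)\Big|^2\lle\frac Cn,
\]
which proves it for $\vartheta=\frac12$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}
By the large sieve, the terms $c\le C/D$ contribute $\lle Q^2D^{-1/2}=\E$. Split the others into ranges $C'/2<c\le C'$, with $C/D\le C'\le C$. Each term of the asserted bound, formed with $C'$ and $H'=C'Q/K$ and then multiplied by $(C'/C)^{1/2}$, is nondecreasing in $C'$. So it suffices to prove the bound when $\gamma$ is supported on $(C/2,C]$ and $H\ge1$.

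Put $\xi_{-k}=\xi_k$ and let $k$ run over $0<|k|\le K$. Up to a factor $2$, we may then sum over all primitive characters and apply \eqref{eq:gauss}. We must bound
\begin{equation}\label{eq:fractions}
\frac1{\sqrt{CK}}\sumq\frac1{\sqrt q}\sum_{\substack{dr=q\\(d,r)=1}}\mu^2(d)\phi(r)\sum_{(ck,q)=1}\gamma_c\xi_k\,\ex\Big(\frac{k\overline{dc}}r\Big).
\end{equation}

\emph{The terms with $d>D$.} Write $\phi(r)\ex(k\overline{dc}/r)=\sum_{\psi\bmod r}\tau(\psi)\psi(dc)\overline\psi(k)$. If $\psi$ has conductor $q/\ell$, then $\ell>D$ and $|\tau(\psi)|\le\sqrt{q/\ell}$. Replace $\psi$ by its primitive character, keeping the condition $(ck,\ell)=1$. The large sieve, applied for each $\ell$, bounds these terms by
\[
\lle\sum_{D<\ell\le4Q}\ell^{-1/2}\Big(\frac Q\ell+\sqrt C\Big)\Big(\frac Q\ell+\sqrt K\Big)\ll Q^2D^{-1/2}+\sqrt{QCK}=\E+QCH^{-1/2}.
\]

\emph{The terms with $d\le D$.} Insert \eqref{eq:mob} with $x=k$, and fix $(q_2,d,u,g,j)$. Replace $k$ by $gk$ and $r$ by $gwr$. We absorb the conditions $(cgk,d)=(gw,dc)=1$ into the coefficients and keep their names. All changes to $\gamma$, here and below, preserve \eqref{eq:osc}. With $R=Q/(dgw)\gg1$, the tuple contributes
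\begin{equation}\label{eq:tuple}
\frac{\sqrt Q}{du\sqrt{CK}}\sum_c\gamma_c\sum_{0<|k|\le K/g}\xi_k\sum_{(r,dc)=1}V\Big(\frac rR\Big)\ex\Big(\frac{k\overline{dc}}{wr}\Big)
\end{equation}
to \eqref{eq:fractions}. By reciprocity,
\[
\ex\Big(\frac{k\overline{dc}}{wr}\Big)=\ex\Big(-\frac{k\overline{wr}}{dc}\Big)\ex\Big(\frac k{dcwr}\Big),\qquad\text{and}\qquad\frac k{dcwr}\ll\frac K{CQ}\le1 .
\]
Expand the last exponential in its Taylor series, and absorb the powers of $c,k,r$ into $\gamma,\xi,V$. Poisson summation turns the sum over $r$ into
\[
\frac R{dc}\sum_{t\in\mathbb Z}\widehat V\Big(\frac{tR}{dc}\Big)S(-k\bar w,t;dc).
\]
Since $|S(-k\bar w,0;dc)|\le(k,dc)$, the frequency $t=0$ contributes to \eqref{eq:tuple}
\[
\lle\frac{R}{ug}\sqrt{\frac{QK}C}\le\frac{Q^2H^{-1/2}}{ug}.
\]

The frequencies $|t|>T=Q^{O(\eps)}dC/R$ are negligible, and we take $T\ge dC/R$. For $0<|t|\le T$ we separate $t$ from $c$ by writing
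\[
\frac R{dc}\widehat V\Big(\frac{tR}{dc}\Big)=\int_{\eta\asymp R/(dC)}V\Big(\frac{\eta dc}R\Big)\ex(-t\eta)\,d\eta .
\]
By Lemma \ref{lem:quoted}(d),
\[
S(-k\bar w,t;dc)=\sum_{s\mid(k,t,dc)}s\,S(l\bar w,1;dc/s),\qquad l=-kt/s^2 .
\]
Fix $\eta$ and $s$. We now have a bilinear form in $l$ and the modulus $dc/s$, with coefficients $\lle1$, and
\[
0<|l|\le L:=\frac{KT}{gs^2},\qquad L\ge\frac{w(dC/s)^2}H .
\]
By Cauchy--Schwarz and Lemma \ref{lem:ms}, with $dC/s$ in place of $C$, this form is $\lle Ld\,(C^{1/2}H^{3/4}+CH^{1/2-\vartheta})$. Since $\sum_{s\le K}sL\lle KT/g$, the nonzero frequencies contribute to \eqref{eq:tuple}
\[
\lle\frac{\sqrt Q}{du\sqrt{CK}}\cdot\frac R{dC}\cdot\frac{KTd}g\big(C^{1/2}H^{3/4}+CH^{1/2-\vartheta}\big)\lle\frac Q{ug}\big(C^{1/2}H^{1/4}+CH^{-\vartheta}\big).
\]
The sum of $1/(ug)$ over $u,g\le4Q$ and $j\mid6q_2$ is $\lle1$. There are $O(Q_2D)=O(Q_2^{3/2})$ pairs $(q_2,d)$. This proves Proposition \ref{prop:one}. \qed

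\section{Square root cancellation on average}\label{sec:three}

It remains to prove Proposition \ref{prop:three}. Put
\[
\mathcal K_j(l;q)=q^{-1/2}\ \sumstar_{\chi\bmod q}\epsilon_\chi^j\,\cb(l).
\]
The multiplicativity of Gauss sums gives, for $(q_1,q_2)=1$,
\begin{equation}\label{eq:mult}
\mathcal K_j(l;q_1q_2)=\mathcal K_j(l\bar q_2^{\,j};q_1)\,\mathcal K_j(l\bar q_1^{\,j};q_2).
\end{equation}
If $q$ is a prime power and $(l,q)=1$, then orthogonality gives
\[
q^{(j+1)/2}\mathcal K_j(l;q)=\phi(q)\sum_{x_1\cdots x_j\equiv l\,(q)}\ex\Big(\frac{x_1+\dots+x_j}q\Big)-\mu(q)^j .
\]
Also $|\mathcal K_j(l;q)|\le\sqrt q$ trivially. By Lemma \ref{lem:quoted}(c), for all $l$ and $q$ we therefore have
\begin{equation}\label{eq:pointwise}
\mathcal K_2(l;q)\lle1,\qquad\mathcal K_3(l;q)\lle\sqrt{q^\sharp}.
\end{equation}

Put $\xi_{-l}=\xi_l$ and $\xi_0=0$. By Cauchy--Schwarz in $l$, the sum in Proposition \ref{prop:three} is
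\begin{equation}\label{eq:luo}
\frac1{2\sqrt L}\sum_{|l|\le L}\xi_l\sumq\sqrt q\,\mathcal K_3(l;q)\lle Q^{1/2}\sum_{q_2\asymp Q_2}\Big(\sum_{\substack{q_1,q_1'\asymp Q_1\\(q_1q_1',q_2)=1}}|\mathcal R|\Big)^{1/2},
\end{equation}
where $\mathcal R=\sum_{|l|\le L}\mathcal K_3(l;q_1q_2)\overline{\mathcal K_3(l;q_1'q_2)}$. We factor the summand by \eqref{eq:mult} and expand each part in additive characters.

For primitive $\chi$ and every $l$ we have $\tau(\chi)\cb(l)=\sum_x\chi(x)\ex(xl/q)$. Hence
\[
\mathcal K_3(l;q)=q^{-1/2}\ \sumstar_{x\bmod q}\mathcal K_2(\bar x;q)\,\ex(xl/q).
\]
So the factors of period $q_1$ and $q_1'$ have all their Fourier coefficients $\lle Q_1^{-1/2}$. The product of the two factors of period $q_2$ is $\lle q_2^\sharp$, by \eqref{eq:pointwise}. By Parseval and Cauchy--Schwarz, its Fourier coefficients have $\ell^1$-norm $\lle q_2^\sharp Q_2^{1/2}$. Summing the geometric series in $l$, we get
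\[
\mathcal R\lle\frac{q_2^\sharp Q_2^{1/2}}{Q_1}\max_{\theta\in\mathbb R}\sum_{x\bmod q_1}\ \sum_{x'\bmod q_1'}\min\Big(L,\Big\|\frac x{q_1}-\frac{x'}{q_1'}+\theta\Big\|^{-1}\Big),
\]
where $\|\cdot\|$ is the distance to the nearest integer. Modulo $1$, the difference $x/q_1-x'/q_1'$ equals each multiple of $1/[q_1,q_1']$ exactly $(q_1,q_1')$ times. The double sum is thus $\lle(q_1,q_1')L+Q_1^2\lle(q_1,q_1')Q_1^2$.

Since $\sum_{q_1,q_1'}(q_1,q_1')\lle Q_1^2$, it follows that $\sum_{q_1,q_1'}|\mathcal R|\lle q_2^\sharp Q_2^{1/2}Q_1^3$. By \eqref{eq:powerful}, the right side of \eqref{eq:luo} is
\[
\lle Q^{1/2}Q_2^{5/4}Q_1^{3/2}=\E .
\]
This proves Proposition \ref{prop:three}, and completes the proof of Theorem \ref{thm:shift}. \qed

\appendix
\section{Proof of Theorem \ref{thm:central}}\label{app}

The integral \eqref{eq:circle} equals $\widetilde{\mathcal Q}(q;\al,\be)$ and is continuous at $\al=\be=0$. Let the shifts tend to zero in Theorem \ref{thm:shift}, and divide by $\Gamma(\frac14)^2\Gamma(\frac\kappa2)^2$. This gives Theorem \ref{thm:central} with
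\[
g(q)=\partial_{s_1}\partial_{s_2}E_q(0),\qquad E_q(\bs)=\frac{4s_1s_2\,\mathcal Q(q;\bs,-\bs)}{\Gamma(\frac14)^2\Gamma(\frac\kappa2)^2}=q^{s_1+2s_2}E_1(\bs)\prod_{p\mid q}\mathcal B_p(\bs,-\bs)^{-1}.
\]
It remains to put this in the form \eqref{eq:g}. Write $\lambda_f(p^i)=\sin((i+1)\theta_p)/\sin\theta_p$. Summing geometric series, we find
\[
\mathcal B_p(0,0)=L_p(1,f)L_p(1,\sym^2f)\Big(1+\frac{\lambda_f(p)+2}p+\frac1{p^2}\Big),
\]
where $L_p$ denotes an Euler factor. Hence $E_q(0)=c_1h_qL(1,f)L(1,\sym^2f)\ne0$, with
\[
c_1=\prod_p\Big(1-\frac1p\Big)^2\Big(1+\frac{\lambda_f(p)+2}p+\frac1{p^2}\Big),\qquad h_q=\prod_{p\mid q}\mathcal B_p(0,0)^{-1}.
\]
Like the Euler product of $L(1,f)$, the product $c_1$ converges when taken in increasing order of $p$.

Let $\nabla=(\partial_{s_1},\frac12\partial_{s_2},\frac12\partial_{s_1}\partial_{s_2})$, evaluated at $\bs=0$, and define
\[
(c_2,c_3,c_4)=\nabla\log E_1,\qquad(i_q,j_q,k_q)=-\sum_{p\mid q}\nabla\log\mathcal B_p(\bs,-\bs).
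\]
Then \eqref{eq:g} is the identity $\partial_{s_1}\partial_{s_2}E=E\,(\partial_{s_1}\log E\cdot\partial_{s_2}\log E+\partial_{s_1}\partial_{s_2}\log E)$.

To compare with \cite{CL}, note that their local factors are $G_p(x,y)=\mathcal A_p((x,y),(0,0))$ and $H_p(x,y)=\mathcal A_p((x,0),(0,y))$. The symmetry $\mathcal A_p(\al,\be)=\mathcal A_p(-\be,-\al)$ gives
\[
\nabla\log\mathcal A_p(\bs,-\bs)=\big(2\partial_x\log G_p,\ \partial_y\log G_p,\ \partial_x\partial_y\log(G_p/H_p)\big),
\]
with all derivatives taken at $x=y=0$. With $\gamma$ denoting Euler's constant, we obtain
\begin{align*}
c_2&=-\log\pi+2\gamma+\frac{\Gamma'}\Gamma\Big(\frac14\Big)+2\frac{L'}L(1,f)+2\sum_p\partial_x\log G_p,\\
c_3&=-\log2\pi+\gamma+\frac{\Gamma'}\Gamma\Big(\frac\kappa2\Big)+\frac{L'}L(1,f)+\frac{L'}L(1,\sym^2f)+\sum_p\partial_y\log G_p,\\
c_4&=\Big(\frac{L'}L\Big)'(1,f)+\sum_p\partial_x\partial_y\log\frac{G_p}{H_p},\\
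i_q&=2\sum_{p\mid q}\Big(\frac{\log p}{p-1}-\frac{L_p'}{L_p}(1,f)-\partial_x\log G_p\Big),\\
j_q&=\sum_{p\mid q}\Big(\frac{\log p}{p-1}-\frac{L_p'}{L_p}(1,f)-\frac{L_p'}{L_p}(1,\sym^2f)-\partial_y\log G_p\Big),\\
k_q&=-\sum_{p\mid q}\Big(\Big(\frac{L_p'}{L_p}\Big)'(1,f)+\partial_x\partial_y\log\frac{G_p}{H_p}\Big).
\end{align*}
At the origin $H_p=G_p$, $\partial_xH_p=\partial_xG_p$ and $\partial_yH_p=-\partial_yG_p$. So these are exactly the constants of \cite[Appendix A]{CL}. \qed

\end{document}
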